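\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\IN}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\Haus}{\mathsf{T_{\!2}S}}
\newcommand{\Zero}{\mathsf{T_{\!z}S}}

\title[Injectively closed commutative semigroups: a short proof]{A short proof of Banakh's characterization of injectively closed commutative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Banakh proved that a commutative semigroup is closed in every Hausdorff (equivalently, every Hausdorff zero-dimensional) topological semigroup containing it if and only if it is bounded, chain-finite, group-finite, nonsingular and not Clifford-singular. We give a short self-contained proof of this theorem. The main tool is an embedding into a product of ultrafilter extensions of Rees quotients.
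\end{abstract}
\maketitle

\section{Introduction and Main Results}

Complete metric spaces and Ra\u\i kov complete groups can be recognized from the outside: they stay closed however they are embedded. For semigroups, this external property serves as a substitute for completeness, and one then looks for an algebraic description of it.

\begin{definition*}
Given a class $\C$ of topological semigroups, we call a semigroup $X$ {\em injectively $\C$-closed} if every injective homomorphism from $X$ to a member of $\C$ has closed image.
\end{definition*}

Two classes will concern us: the class $\Haus$ of Hausdorff topological semigroups, and its subclass $\Zero$ of zero-dimensional ones (those having a base of clopen sets).

We write $H(X)$ for the union of all subgroups of a semigroup $X$, known as its {\em Clifford part}. The semigroup $X$ is
\begin{itemize}
\item {\em periodic} if each of its elements has an idempotent power;
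\item {\em bounded} if a single exponent $p\ge1$ makes $x^p$ idempotent for all $x\in X$;
\item {\em chain-finite} if it has no infinite subset $C$ with $xy\in\{x,y\}$ for all $x,y\in C$;
\item {\em group-finite} if it has no infinite subgroup;
\item {\em singular} if $|AA|=1$ for some infinite $A\subseteq X$;
\item {\em Clifford-singular} if $AA\subseteq H(X)$ for some infinite $A\subseteq X\setminus H(X)$.
\end{itemize}

Stepp \cite{Stepp} showed that chain-finite semilattices are closed in all Hausdorff topological semigroups containing them. Banakh and Bardyla described the commutative semigroups that are closed whenever they are embedded discretely \cite{BB}, and those whose homomorphic images are always closed \cite{ACS}. Injective closedness of commutative semigroups with one idempotent was settled by Banakh and Vovk \cite{BV}, and the case of $T_1$ ambient semigroups by Banakh \cite{T1}. These works led to the following result \cite{Ban}.

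\begin{theorem}[Banakh]\label{t:main}
Suppose that $\Zero\subseteq\C\subseteq\Haus$. Then the injectively $\C$-closed commutative semigroups are exactly those that are bounded, chain-finite, group-finite, nonsingular and not Clifford-singular.
\end{theorem}

Our aim is a short proof of Theorem~\ref{t:main} that relies on none of the papers above.

Most of the original proof is devoted to the necessity of the conditions. It constructs three extensions of $X$ \cite[\S\S4--6]{Ban}, each built on the remote-base topologies of \cite{T1}, and verifies zero-dimensionality and continuity for each by a long case analysis. We use instead the fact that $\Zero$ is closed under products. One family of homomorphisms can then separate the points of $X$, while another homomorphism, possibly far from injective, supplies the new limit point. This gives the following statement, which is the core of our proof.

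\begin{theorem}\label{t:key}
Let $X$ be a periodic, chain-finite, group-finite commutative semigroup, and let $\U$ be an ultrafilter on $X$ containing a set $A$ with $AA\subseteq H(X)$. Then there is an injective homomorphism $h:X\to Y\in\Zero$ such that $h(\U)$ converges in $Y$. If $\U$ is free and $A\cap H(X)=\emptyset$, then the limit lies outside $h[X]$.
\end{theorem}

Theorem~\ref{t:key} replaces the construction of \cite[\S6]{Ban}, and reduces that of \cite[\S5]{Ban} to a semigroup with just two non-isolated points. The construction of \cite[\S4]{Ban} becomes unnecessary because of the following algebraic fact.

\begin{theorem}\label{t:index}
If a periodic chain-finite commutative semigroup $X$ is not Clifford-singular, then there is $k\ge1$ such that $x^k\in H(X)$ for all $x\in X$.
\end{theorem}

Ideas taken from earlier work are credited where they are used. The constructions of \cite{Ban} also give information on the centers of some noncommutative semigroups, which we do not consider.

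Section~\ref{s:prelim} contains three elementary lemmas. Section~\ref{s:if} shows that the five conditions are sufficient. Sections~\ref{s:four}--\ref{s:bounded} deal with their necessity; Theorem~\ref{t:key} is proved in Section~\ref{s:key} and Theorem~\ref{t:index} in Section~\ref{s:bounded}. Section~\ref{s:proof} concludes the proof of Theorem~\ref{t:main}.

\section{Preliminaries}\label{s:prelim}

Throughout, $X$ is a nonempty commutative semigroup, $X^1$ is $X$ with a new unit $1$ adjoined, and $\IN=\{1,2,\dots\}$. We abbreviate $H(X)$ to $H$. The set $E$ of idempotents of $X$ is ordered by $e\le f\Leftrightarrow ef=e$, and $H_e$ is the maximal subgroup with unit $e$. For a nonempty ideal $I$, the {\em Rees quotient} $X/I=(X\setminus I)\cup\{0\}$ is obtained by collapsing $I$ to a zero. Once an ultrafilter is fixed, ``almost all'' means ``all elements of some member of the ultrafilter''.

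Apart from basic general topology, we use the following textbook facts (see \cite{GRS} for the first and \cite{HR} for the others).
\begin{itemize}
\item Every infinite poset contains an infinite chain or an infinite antichain (a case of Ramsey's Theorem).
\item The characters of a commutative group, that is, its homomorphisms to the circle group, separate its points.
\item An infinite compact Hausdorff group is uncountable.
\item A Hausdorff topological group is Tychonoff, and so is zero-dimensional if it is countable.
\end{itemize}

If $X$ is periodic, let $\pi(x)$ be the unique idempotent power of $x\in X$. By commutativity, $\pi:X\to E$ is a homomorphism.

\begin{lemma}\label{l:H}
Let $X$ be periodic and $x,y\in X$.
\begin{enumerate}
\item $x\in H$ if and only if $x\pi(x)=x$. Thus $HH\subseteq H$ and $H_e=H\cap\pi^{-1}(e)$.
\item If $e\in E$ and $e\le\pi(x)$, then $xH_e\subseteq H_e$.
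\item Let $1\le n\le k,l$. If $x^n\in H$, then $x^k\in H$. If $(xy)^n\in H$, then $x^ky^l\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ lies in a subgroup, then $\pi(x)$ is the unit of that subgroup. If $x\pi(x)=x$, then the powers of $x$ form a group. This gives (1). Now (2) follows from (1), and (3) from (2).
\end{proof}

We shall often use this lemma without reference. By (1), $H(S)=S\cap H$ for every subsemigroup $S$. So a subsemigroup of a commutative semigroup with the five properties of Theorem~\ref{t:main} has them too.

If $X$ is chain-finite, then every nonempty subset of $E$ has minimal and maximal elements, and hence every nonempty subsemilattice of $E$ has a least element. This lets us attach to each ultrafilter a {\em limit idempotent} $e$, as follows.

\begin{lemma}\label{l:e}
Let $X$ be periodic, chain-finite and group-finite. For every ultrafilter $\U$ on $X$ there is $e\in E$ such that
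\begin{enumerate}
\item $e\le\pi(u)$ for almost all $u$;
\item if $x\in X$ and $x\pi(u)=x$ for almost all $u$, then $xe=x$;
\item there is $g\in H_e$ with $ue=g$ for almost all $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\in\U$ let $e_U$ be the least element of the semilattice generated by $\pi[U]$. Choose $U$ for which $e=e_U$ is maximal. Then (1) holds. In (2), the set $V=\{u\in U:x\pi(u)=x\}$ belongs to $\U$, and $xe_V=x$. Since $e_V\ge e_U$, maximality gives $e_V=e$. Finally, (3) holds because $Ue$ lies in the finite set $H_e$.
\end{proof}

We also need the semigroup $\varphi(X)$ of filters on $X$, as used in \cite[\S2]{BB}. The product of filters $\F,\F'$ is generated by the sets $FF'$ with $F\in\F$, $F'\in\F'$. Points of $X$ are identified with principal ultrafilters. The sets
$$\langle B\rangle=\{\F\in\varphi(X):B\in\F\},\qquad B\subseteq X,$$
form a base of a $T_0$ topology. Multiplication is continuous because $\langle B\rangle\langle B'\rangle\subseteq\langle BB'\rangle$. Since $\langle B\rangle\cap X=B$, each filter $\F$ on $X$ converges to the point $\F$ of $\varphi(X)$. Recall that zero-dimensional $T_0$ spaces are Hausdorff.

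\begin{lemma}\label{l:ultra}
If $\U$ is an ultrafilter on $X$ with $\U\U=\U$ or $\U\U\in X$, then $X_\U=X\cup\{x\U:x\in X^1\}$ is a subsemigroup of $\varphi(X)$ that belongs to $\Zero$.
\end{lemma}

\begin{proof}
The assumption makes $X_\U$ closed under multiplication. All its elements are ultrafilters, so each basic set $X_\U\cap\langle B\rangle$ has the open complement $X_\U\cap\langle X\setminus B\rangle$.
\end{proof}

\section{The proof of sufficiency in Theorem~\ref{t:main}}\label{s:if}

We keep the outline of \cite[\S3]{Ban}: choose a minimal idempotent, pass to powers, and multiply by the limit point. The appeals made there to the main theorems of \cite{ACS,BV,T1} are replaced by direct arguments. By an {\em accumulation point} of a set we mean a point whose neighborhoods all have infinite intersection with the set.

\begin{proposition}\label{p:if}
Let $X$ be a commutative subsemigroup of $Y\in\Haus$. Suppose that $X$ is bounded, chain-finite, group-finite, nonsingular and not Clifford-singular. Then $H$ is closed in $Y$, and $X\setminus H$ has no accumulation points in $Y$. In particular, $X$ is closed in $Y$.
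\end{proposition}

We may assume that $X$ is dense in $Y$, so $Y$ is commutative. Fix $p\in\IN$ with $x^p=\pi(x)$ for all $x\in X$. The first step includes Stepp's theorem; compare also \cite[Lemma 5.2]{ACS}.

\begin{lemma}\label{l:limit}
If an ultrafilter $\U$ on $X$ with limit idempotent $e$ converges to $y\in Y$, then $y^p=e$ and $ye\in H_e$. Consequently, $y^k\in H$ for all $y\in Y$ and $k\ge p$, and $H$ is closed in $Y$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:e}(3) gives $ye\in H_e$. The point $t=y^p$ is the limit of $\pi(u)$ along $\U$, so $tt=t$ and $te=e$. We prove that $ft=fe$ by induction on $f$ in the well-founded poset $E\cup\{1\}$. If $f\pi(u)=f$ for almost all $u$, then $f\in E$ and $ft=f=fe$, by continuity and Lemma~\ref{l:e}(2). Otherwise, for almost all $u$ we have $f\pi(u)<f$, and so $f\pi(u)t=f\pi(u)e$ by the inductive hypothesis. In the limit $ftt=fte$, that is, $ft=fe$. The case $f=1$ gives $t=e$.

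Every $y\in Y$ is the limit of an ultrafilter on $X$, and then $y^k=y^ke=(ye)^k\in H_e$ for $k\ge p$. The identity $y=y^{p+1}$ holds on $H$ and hence on $\overline H$, so $\overline H=H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:if}]
Suppose that $X\setminus H$ has an accumulation point. For $f\in E\cup\{1\}$ consider the ideal ${\Downarrow}f=\{x\in X:\pi(x)\le f\}$. Choose a minimal $\mu\in E\cup\{1\}$ such that ${\Downarrow}\mu\setminus H$ has an accumulation point. Replacing $X$ by ${\Downarrow}\mu$ and $Y$ by its closure, we may assume that $X={\Downarrow}\mu$.

\begin{claim}\label{cl:square}
There is a free ultrafilter $\U$ on $X$, convergent in $Y$, such that $u\notin H$ and $u^2\in H$ for almost all $u$.
\end{claim}

\begin{proof}
Let $D$ be the set of accumulation points of $X\setminus H$, and let $y\in D$. Suppose that $y^2\notin D\cup H$. As $H$ is closed, some neighborhood of $y^2$ meets the dense set $X$ in a finite set, so $y^2$ is isolated in $Y$. Then $VV=\{y^2\}$ for a neighborhood $V$ of $y$, and the infinite set $V\cap X$ makes $X$ singular. Thus $y^2\in D\cup H$ for all $y\in D$.

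High powers of each point lie in $H$, so repeated squaring yields $y\in D$ with $y^2\in H$. Then $y^2=y^2e$ for $e=y^p$, and Lemma~\ref{l:limit} gives $y^k=(ye)^k\in H$ for all $k\ge2$.

Take a free ultrafilter $\V$ on $X$ that contains $X\setminus H$ and converges to $y$. Let $k<p$ be the largest number such that $v^k\notin H$ for $\V$-almost all $v$, and let $\U$ be the image of $\V$ under $v\mapsto v^k$. Then $\U$ converges to $y^k$, and $u\notin H$, $u^2\in H$ for $\U$-almost all $u$. If $k=1$, then $\U=\V$ is free. If $k\ge2$, then $\U$ is free because it contains $X\setminus H$ and its limit is in $H$.
\end{proof}

Fix such an ultrafilter $\U$, with limit $y$ and limit idempotent $e$. Then $y^2\in\overline H=H$ and $y^{2p}=e$, so $y^2\in H_e$. The set $S=\{x\in X:e\le\pi(x)\}$ belongs to $\U$, and $SH_e\subseteq H_e$.

\begin{claim}\label{cl:closed}
The set $aS\setminus H$ is closed in $Y$ for almost all $a$.
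\end{claim}

\begin{proof}
Suppose that $e\ne\mu$. Since $\pi(a)$ converges to $e$ along $\U$, we have $\pi(a)<\mu$ for almost all $a$. For such $a$ the set $aS\setminus H\subseteq{\Downarrow}\pi(a)\setminus H$ has no accumulation points, by the minimality of $\mu$.

If $e=\mu$, then $a^2\in H_e$ for almost all $a$. For such $a$ we have $(aS)(aS)\subseteq H_e$, so $aS\setminus H$ is finite because $X$ is not Clifford-singular.
\end{proof}

Let $B\in\U$ be the set of all $a\in S\setminus H$ for which $a^2\in H$ and $aS\setminus H$ is closed. For $a\in B$ we have $ay\in\overline{aS}\subseteq aS\cup H$. Hence $By\subseteq X$. Moreover, $(By)(By)=BBy^2\subseteq H_e$, so $By\setminus H$ is finite. As $ay$ converges to $y^2\in H$ along $\U$, it follows that $B'=\{a\in B:ay\in H\}$ belongs to $\U$.

For each $a\in B'$ the point $ay$ lies outside the closed set $aS\setminus H$, and therefore $au\in H$ for almost all $u$. So we can successively choose distinct $a_1,a_2,\ldots\in B'$ with $a_ia_n\in H$ for all $i<n$. Since also $a_n^2\in H$ and $a_n\notin H$, the semigroup $X$ is Clifford-singular, a contradiction.
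\end{proof}

\section{Four properties of injectively $\Zero$-closed semigroups}\label{s:four}

The results of this section are due to Banakh and Bardyla, and we include proofs for completeness. The first two lemmas use the filter method of \cite[\S5]{BB}. The third follows \cite[\S3]{Sub}, with an explicit quotient in place of a uniform completion.

\begin{lemma}\label{l:chain}
If $X$ is injectively $\Zero$-closed, then $X$ is chain-finite and nonsingular.
\end{lemma}

\begin{proof}
Suppose that an infinite set $C\subseteq X$ violates one of these properties, and take a free ultrafilter $\U\ni C$. If $xy\in\{x,y\}$ for all $x,y\in C$, then $UU=U$ for all $U\subseteq C$, so $\U\U=\U$. If $|CC|=1$, then $\U\U\in X$. In both cases $X$ is a proper dense subsemigroup of $X_\U\in\Zero$.
\end{proof}

\begin{lemma}\label{l:periodic}
If $X$ is injectively $\Zero$-closed, then $X$ is periodic.
\end{lemma}

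\begin{proof}
Otherwise some $a\in X$ has pairwise distinct powers. The sets $F_n=\{a^{nk}:k\in\IN\}$, $n\in\IN$, form a base of a free filter $\F$, and $\F\F=\F$ because $F_{2n}\subseteq F_nF_n\subseteq F_n$. So $X$ is a proper dense subsemigroup of the semigroup $Y=X\cup\{x\F:x\in X^1\}\subseteq\varphi(X)$. It remains to show that $Y$ is zero-dimensional.

The sets $Y\cap\langle B\rangle$, where $B$ is a singleton or $B=xF_n$ with $x\in X^1$, form a base of $Y$. They are clopen provided that each filter $y\F$, $y\in X^1$, contains $B$ or $X\setminus B$. For singletons this is true because $y\F$ is free unless $ya^i=ya^j$ for some $1\le i<j$, in which case $yF_{i(j-i)}$ is a singleton. For $B=xF_n$, either $yF_n\cap B=\emptyset$, or $ya^{nk}\in B$ for some $k$ and then $yF_{nk}\subseteq B$.
\end{proof}

\begin{lemma}\label{l:group}
If $X$ is injectively $\Zero$-closed, then $X$ is group-finite.
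\end{lemma}

\begin{proof}
Otherwise $X$ has a countably infinite subgroup $G$, with unit $e$. Use all characters of $G$ to embed it in a power of the circle group. Every subgroup of $G$ is an intersection of kernels of characters, and so is closed in $G$. The compact group $\overline G$ is uncountable, so there is a countable group $K$ with $G\subsetneq K\subseteq\overline G$.

For $x\in Xe$ let $K_x$ be the closure in $K$ of the subgroup $G_x=\{g\in G:gx=x\}$. Then $K_x\cap G=G_x$, $K_{gx}=K_x$ and $K_x\subseteq K_{xy}$ for $g\in G$ and $y\in Xe$. It follows that the sets
$$C(x,k)=\{(gx,g^{-1}kl):g\in G,\ l\in K_x\}$$
partition the semigroup $Xe\times K$, and that $C(x,k)\cdot(y,m)\subseteq C(xy,km)$. So they are the classes of a congruence. Let $Y$ be the quotient semigroup with the quotient topology, $Xe$ being discrete.

For open $V\subseteq K$, the saturation of $\{x\}\times V$ is the open set $\bigcup_{g\in G}\{gx\}\times g^{-1}VK_x$. Hence the quotient map is open, which makes the multiplication of $Y$ continuous. The images of the sets $\{x\}\times K$ are open, pairwise equal or disjoint, and homeomorphic to the countable Hausdorff groups $K/K_x$. Thus $Y\in\Zero$.

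Let $q$ be the quotient map of $X$ onto the discrete semigroup $X/Xe$. Consider the homomorphism
$$h:X\to Y\times(X/Xe),\qquad h(x)=\big(C(xe,e),q(x)\big).$$
If $x,y\in Xe$ and $C(x,e)=C(y,e)$, then $y=gx$ for some $g\in G\cap K_x=G_x$, so $y=x$. All other pairs of distinct points are separated by $q$, so $h$ is injective. For $k\in K\setminus G$, the point $(C(e,k),0)$ lies in the closure of $h[G]=\{(C(e,g),0):g\in G\}$. It is not in $h[X]$, because $K_e=\{e\}$ and hence no pair in $C(e,k)$ has second coordinate $e$. So $h[X]$ is not closed, a contradiction.
\end{proof}

\section{Clifford-nonsingularity: the proof of Theorem~\ref{t:key}}\label{s:key}

Let $X$, $\U$ and $A$ be as in Theorem~\ref{t:key}, and let $e$ be the limit idempotent of $\U$. In this section $U$ ranges over the members of $\U$ contained in $A$. Consider the ideals
$$I_U=\{x\in X:x\pi(u)=x\mbox{ for some }u\in U\}$$
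and the quotient maps $q_U:X\to X/I_U$. For $u,v\in U$ we have $uv\in H$, so $uv=uv\pi(u)\pi(v)\in I_U$. Thus the square of the ultrafilter $q_U(\U)$ is the zero of $X/I_U$. By Lemma~\ref{l:ultra}, there is a semigroup $Y_U\in\Zero$ containing $X/I_U$ in which this ultrafilter converges to the point $q_U(\U)$. Give $Xe$ the discrete topology and define a homomorphism
$$h:X\to Y=Xe\times\prod_UY_U,\qquad h(x)=\big(xe,(q_U(x))_U\big).$$
Being a product of members of $\Zero$, the semigroup $Y$ belongs to $\Zero$. The ultrafilter $h(\U)$ converges in the first coordinate by Lemma~\ref{l:e}(3), and in the others by construction.

Suppose that $h(x)=h(x')$ with $x\ne x'$. Then $x$ and $x'$ belong to every $I_U$. So the set $\{u\in X:x\pi(u)=x\}$ meets every member of $\U$, and hence belongs to $\U$. Lemma~\ref{l:e}(2) gives $x=xe$, and likewise $x'=x'e$. But $xe=x'e$, a contradiction. Hence $h$ is injective.

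Finally, let $\U$ be free and $A\cap H=\emptyset$. For $a,u\in A$ we have $au\in H$, so $a\pi(u)\in H$ by Lemma~\ref{l:H}(3), and therefore $a\pi(u)\ne a$. This shows that $A\cap I_A=\emptyset$. Thus $q_A$ is injective on $A$, and the ultrafilter $q_A(\U)$ is free. It is the $A$-th coordinate of the limit of $h(\U)$, so this limit is not in $h[X]$.\qed

\section{Boundedness of injectively $\Zero$-closed semigroups}\label{s:bounded}

We first bound the exponent at which powers enter $H$, and then the orders of the elements of $H$. The pigeonhole step in the next lemma comes from \cite[Lemma 3.1]{BV}.

\begin{lemma}\label{l:fiber}
Let $X$ be periodic and not Clifford-singular. For every $f\in E$ there is $k\in\IN$ such that $x^k\in H$ for all $x\in\pi^{-1}(f)$.
\end{lemma}

\begin{proof}
The group $H_f$ is an ideal of the semigroup $S=\pi^{-1}(f)$. By Zorn's Lemma, there is a maximal set $A\subseteq S$ with $AA\subseteq H_f$. Maximality gives $AS\subseteq A$. The set $A\setminus H$ is finite; fix an integer $N>|A\setminus H|$.

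We claim that $ax^N\in H$ for all $a\in A$ and $x\in S$. Otherwise $ax,\dots,ax^N$ all lie in $A\setminus H$, so $ax^i=ax^j$ for some $1\le i<j\le N$. Then $ax^i=ax^ix^{(j-i)m}$ for all $m\in\IN$, whence $ax^i=ax^if\in H$, a contradiction.

Given $x\in S$, let $l$ be the least integer with $l\ge N$ and $x^{2l}\in H$. By the claim, $Ax^l\subseteq H_f$, so $x^l\in A$ by maximality. By the claim again, $x^{l+N}\in H$. If $l\ge N+2$, then $2(l-1)\ge l+N$ and $x^{2(l-1)}\in H$, contrary to the choice of $l$. So $l\le N+1$, and $k=2N+2$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:index}]
Suppose that for each $n\in\IN$ the set $\{\pi(x):x\in X,\ x^n\notin H\}$ is nonempty. Choose a minimal element $f_n$ of it, and $x_n\in\pi^{-1}(f_n)$ with $x_n^n\notin H$. By Lemma~\ref{l:fiber}, the set $\{f_n:n\in\IN\}$ is infinite. Since $E$ has no infinite chains, there is an infinite $\Omega\subseteq\IN$ such that the idempotents $f_n$, $n\in\Omega$, are pairwise incomparable.

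Let $k_n\ge n$ be the largest exponent for which $a_n=x_n^{k_n}$ is not in $H$. Then $a_n^2\in H$. For $n<m$ in $\Omega$ we have $\pi(x_nx_m)<f_n$, so $(x_nx_m)^n\in H$ by minimality, and $a_na_m\in H$ by Lemma~\ref{l:H}(3). The elements $a_n$, $n\in\Omega$, are distinct because $\pi(a_n)=f_n$. So $X$ is Clifford-singular, a contradiction.
\end{proof}

In the next proof, the idempotent $s$ and the restriction $k\le\e n$ on exponents are taken from \cite[\S5]{Ban}. Because Theorem~\ref{t:key} takes care of injectivity, we can work in a Rees quotient and add a single point.

\begin{proposition}\label{p:orders}
If $X$ is injectively $\Zero$-closed, then the semigroup $H$ is bounded.
\end{proposition}

\begin{proof}
By Section~\ref{s:four}, $X$ is periodic, chain-finite and group-finite, and hence so is $X^1$. Suppose that $H$ is not bounded. For each $n\in\IN$ choose $z_n\in H$ of order greater than $n^2$, and put $f_n=\pi(z_n)$. By group-finiteness, the set $\{f_n:n\in\IN\}$ is infinite. Passing to a subsequence, we may assume that the $f_n$ are pairwise incomparable. Fix a free ultrafilter $\U$ on $\IN$.

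It suffices to find a homomorphism $q:X\to Z\in\Zero$ such that $q(z_n)$ converges along $\U$ to a point outside $q[X]$. Indeed, Theorem~\ref{t:key}, applied to $A=H$ and the image of $\U$ under $n\mapsto z_n$, gives an injective homomorphism $h:X\to Y\in\Zero$ such that $h(z_n)$ converges along $\U$. Then $(h,q):X\to Y\times Z$ is injective and has nonclosed image, a contradiction.

\smallskip
{\em The semigroup $Z$.} Put
\begin{align*}
I&=\{x\in X:f_n\le\pi(x)\mbox{ for no }n\},\\
P&=\{x\in X^1:f_n\le\pi(x)\mbox{ for almost all }n\}.
\end{align*}
Then $I$ is an ideal containing $f_1f_2$, and $xy\in P$ if and only if $x,y\in P$. Since the $f_n$ are incomparable, the sets $I,P,H_{f_1},H_{f_2},\dots$ are pairwise disjoint, and
\begin{equation}\label{eq:zero}
xH_{f_n}\subseteq I\quad\mbox{whenever}\quad f_n\not\le\pi(x).
\end{equation}
Let $q:X\to X/I$ be the quotient map, and let $Z=(X/I)\cup\{z\}$ for a new point $z$. For $x\in Z$ put $xz=zx=z$ if $x\in P$, and $xz=zx=0$ otherwise; in particular, $zz=0$. This operation is associative: however it is bracketed, a triple product with a factor $z$ equals $z$ if the other two factors are in $P$, and $0$ otherwise.

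\smallskip
{\em The topology.} Let $s$ be the least idempotent in $P$, and let $G$ be the maximal subgroup of $X^1$ with unit $s$. Then $d=|G|$ is finite, and $PG\subseteq G$. The set $\Omega=\{n\ge d:f_n\le s\}$ belongs to $\U$, and $z_n^k\in Gz_n^k\subseteq H_{f_n}$ for $n\in\Omega$ and $k\in\IN$. Declare all points of $Z\setminus\{z,0\}$ isolated. As basic neighborhoods of $z$ and $0$ take
\begin{align*}
V(U)&=\{z\}\cup\{gz_n:g\in G,\ n\in U\},\\
W(U,\e)&=\{0\}\cup\{gz_n^k:g\in G,\ n\in U,\ 2\le k\le\e n\},
\end{align*}
where $U\in\U$, $U\subseteq\Omega$ and $\e>0$. Then $q(z_n)=z_n$ converges to $z$ along $\U$.

The sets $V(\Omega)$ and $W(\Omega,1)$ are disjoint. Otherwise $gz_n=g'z_n^k$ for some $g,g'\in G$, $n\in\Omega$ and $2\le k\le n$. Taking $d$-th powers gives $z_n^d=z_n^{kd}$, which is impossible because $0<(k-1)d<n^2$. Also, an isolated point lies in at most one group $H_{f_n}$, so it is missed by $V(U)$ and $W(U,1)$ for a suitable $U$. Thus $Z$ is Hausdorff. Having only two non-isolated points, it is zero-dimensional.

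\smallskip
{\em Continuity.} Let $x\in Z$ be isolated. If $x\in P$, then multiplication by $x$ maps each $V(U)$ and each $W(U,\e)$ into itself. If $x\notin P$, then $U=\{n\in\Omega:f_n\not\le\pi(x)\}$ belongs to $\U$, and $xV(U)=xW(U,1)=\{0\}$ by \eqref{eq:zero}.

It remains to consider pairs of points of $\{z,0\}$, whose product is always $0$. Given $W(U,\e)$, put $U'=\{n\in U:\e n\ge2\}$ and $O=V(U')\cup W(U',\e/2)$. This is a neighborhood of both $z$ and $0$, and its other elements have the form $gz_n^k$ with $g\in G$, $n\in U$ and $1\le k\le\e n/2$. The product of two such elements with the same $n$ lies in $W(U,\e)$. All other products of elements of $O$ equal $0$, by \eqref{eq:zero} and because $O\cap P=\emptyset$. Hence $OO\subseteq W(U,\e)$, and $Z\in\Zero$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $\Zero\subseteq\C\subseteq\Haus$. If a commutative semigroup $X$ has the five listed properties, then it is injectively $\C$-closed by Proposition~\ref{p:if}.

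Conversely, let $X$ be injectively $\C$-closed, and hence injectively $\Zero$-closed. By Lemmas~\ref{l:chain}--\ref{l:group}, it is chain-finite, nonsingular, periodic and group-finite. If there were an infinite set $A\subseteq X\setminus H$ with $AA\subseteq H$, then Theorem~\ref{t:key}, applied to a free ultrafilter containing $A$, would give an injective homomorphism with nonclosed image in a member of $\Zero$. So $X$ is not Clifford-singular.

By Theorem~\ref{t:index}, there is $k\in\IN$ with $x^k\in H$ for all $x\in X$. By Proposition~\ref{p:orders}, there is $m\in\IN$ with $x^m\in E$ for all $x\in H$. Then $x^{km}\in E$ for all $x\in X$, so $X$ is bounded.\qed

\end{document}
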